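\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[$R$-polynomials of pircon systems]{A short proof that the Kazhdan--Lusztig $R$-polynomials of a pircon system are well defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Marietti's theorem that the Kazhdan--Lusztig $R$-polynomials of a pircon system do not depend on the special partial matchings chosen to compute them. The braid relation behind the theorem is checked on one element of each orbit and carried to the others by a one-line identity. No representation theory of Hecke algebras is used.
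\end{abstract}

\maketitle

\section{Introduction}

The $R$-polynomials of a Coxeter group, defined by Kazhdan and Lusztig in \cite{KL}, are computed by a recursion that begins with the choice of a descent, and every choice gives the same result. Brenti \cite{B} in type $A$, and Brenti, Caselli, and Marietti \cite{BCM1} in general, showed that multiplication by the descent can be replaced by any special matching of a lower Bruhat interval. This led to $R$-polynomials for abstract posets, such as the diamonds of \cite{BCM2}. In \cite{M}, Marietti defines them for the pircons of Abdallah, Hansson, and Hultman \cite{AHH}, where the matchings may have fixed points. His construction covers Deodhar's parabolic $R$-polynomials \cite{D} and the Kazhdan--Lusztig--Vogan $R$-polynomials for fixed point free involutions (see \cite{AH}).

For a general pircon, different choices of matchings can give different polynomials. The main result of \cite{M}, namely Theorem~5.5 together with its Corollary~5.7, says that coherent choices give the same ones. The aim of this note is to prove these two statements, in full generality, in a simpler way (Theorem~\ref{main} and Corollary~\ref{systems} below).

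Let us compare the two arguments. The theorem reduces, as in \cite{BCM2} and \cite{M}, to a braid relation between the operators attached to two matchings, and we keep this short reduction. The difficulty lies in the braid relation. In \cite{M}, it is obtained by identifying each orbit of the two matchings with a module for a dihedral Hecke algebra. For one type of orbit, the argument is referred to \cite[Section~3]{BCM2}. For the other, Deodhar's parabolic module \cite[Corollary~2.3]{D} is transported along an order-reversing involution, with a verification by cases, and is then pulled back along a morphism of Hecke algebras. The later paper \cite{CM} relies on this proof, and we know of no other.

Here no module needs to be identified. If two operators satisfy the Hecke quadratic relation, then the vectors on which they satisfy a given braid relation form a submodule stable under both (Lemma~\ref{kernel}). It is therefore enough to test the top element of an orbit. There, each side of the relation just walks down to the bottom element. The two types of orbit are handled together, and everything needed is proved below from the definitions.

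Some ingredients have precedents. Lemma~\ref{lifting} is a form of the lifting property of \cite[Lemma~4.2]{B} and \cite[Lemma~5.2]{AHH}; for its expression through order-preserving maps, see Sentinelli \cite{Se}. The uniqueness of extremal elements in an orbit has an analogue for the quasiparabolic sets of Rains and Vazirani \cite[Section~2]{RV}. Identities for differences of alternating products, related to the one in Lemma~\ref{kernel}, appear in Hahn's work on $W$-graphs \cite{Ha}. Testing a relation on a generating vector is familiar from the construction of the Hecke algebra in \cite[Chapter~7]{Hu}.

\section{Notation, definitions and preliminaries}

In this section, we fix the terminology and prove the one property of matchings that we use. Given a poset $P$, we write $u\lhd v$ or $v\rhd u$ when $v$ covers $u$, and we put $P_{\leq w}=\{u\in P: u\leq w\}$. The next definition comes from \cite{AH} and \cite{AHH}.

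\begin{defi}
Let $w\in P$, with $P_{\leq w}$ finite. An involution $M$ of $P_{\leq w}$ is a \emph{special partial matching of $w$} when
\begin{itemize}
\item $M(w)\lhd w$,
\item each $u\leq w$ satisfies $M(u)\lhd u$, $M(u)=u$, or $M(u)\rhd u$,
\item $M(u)<M(v)$ whenever $u\lhd v\leq w$ and $M(u)\neq v$.
\end{itemize}
The set of these involutions is $SPM_w$. We call $P$ a \emph{pircon} when $P_{\leq w}$ is finite and $SPM_w$ is nonempty for each non-minimal $w$.
\end{defi}

From now on, $P$ is a pircon. For $M\in SPM_w$ and $u\leq w$, we set
\[
M^-(u)=\min\{u,M(u)\},\qquad M^+(u)=\max\{u,M(u)\}.
\]

\begin{lem}\label{lifting}
Let $M\in SPM_w$ and $z\leq w$. The maps $M^-$ and $M^+$ are order-preserving. If $M(z)\leq z$, then $P_{\leq z}$ is stable under $M$. If $M(z)\geq z$, then $[z,w]$ is stable under $M$.
\end{lem}

\begin{proof}
By finiteness, it suffices to compare the values at $u\lhd v$. If $M(u)=v$, then $M^\pm(u)=M^\pm(v)$. Otherwise $u<v$ and $M(u)<M(v)$, whence $M^\pm(u)\leq M^\pm(v)$. Now, if $M(z)\leq z$ and $u\leq z$, then $M(u)\leq M^+(u)\leq M^+(z)=z$. The last claim follows in the same way from $M^-$.
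\end{proof}

In particular, $M$ restricts to an element of $SPM_z$ whenever $M(z)\lhd z$.

\section{Orbits of two matchings}

In this section, we fix $M,N\in SPM_w$ and describe the orbits in $P_{\leq w}$ of the group $\langle M,N\rangle$ that they generate.

The \emph{dihedral poset of rank $d\geq1$} has levels $0,\dots,d$, with one element in each extreme level and two in each of the others; an element is smaller than another exactly when its level is lower. As in \cite{M}, an orbit $\mathcal O$ is called
\begin{itemize}
\item \emph{dihedral}, when it is a dihedral poset and contains no fixed point of $M$ or $N$,
\item \emph{chain-like}, when it is a chain and each of its ends is fixed by $M$ or $N$.
\end{itemize}
Following \cite{CM}, we let $m(\mathcal O)$ be the rank of $\mathcal O$ in the first case, and the rank plus one in the second.

The two \emph{walks} from $u$ are the sequences $u,M(u),NM(u),\dots$ and $u,N(u),MN(u),\dots$. A step that does not move is a \emph{pause}. Part (ii) of the next lemma is \cite[Lemma~3.2]{M}, for which we give a different proof.

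\begin{lem}\label{orbits}
Let $\mathcal O$ be an orbit of $\langle M,N\rangle$.
\begin{enumerate}
\item[(i)] $\mathcal O$ has a maximum $t$ and a minimum $b$, and every element of $\mathcal O\setminus\{t\}$ is moved up by $M$ or $N$.
\item[(ii)] $\mathcal O$ is dihedral or chain-like.
\item[(iii)] In their first $m(\mathcal O)$ steps, both walks from $t$ go to $b$ without ever moving up. Among these steps, each walk has no pause if $\mathcal O$ is dihedral, and exactly one if $\mathcal O$ is chain-like.
\end{enumerate}
\end{lem}

\begin{proof}
Call an element a \emph{peak} if neither matching moves it up, and a \emph{valley} if neither moves it down. A maximal element of $\mathcal O$ is a peak. For any peak $t\in\mathcal O$, the set $P_{\leq t}$ is stable under $M$ and $N$ by Lemma~\ref{lifting}, so it contains $\mathcal O$. Thus $\mathcal O$ has exactly one peak $t$, which is its maximum. Dually, it has exactly one valley $b$, which is its minimum. This proves (i).

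For $L\in\{M,N\}$, join each pair $\{u,L(u)\}$ of distinct elements of $\mathcal O$ by an edge labelled $L$. The resulting graph is connected and has at most one edge of each label at each vertex. Hence it is a path or a cycle of even length (possibly $2$), with alternating labels. Every vertex other than $t$ and $b$ has one edge going up and one going down. So a path descends from $t$ at one end to $b$ at the other, and a cycle consists of two paths descending from $t$ to $b$.

If the graph is a path with $d$ vertices, then $\mathcal O$ is chain-like and $m(\mathcal O)=d$. One walk pauses at $t$ and then descends $d-1$ times. The other descends $d-1$ times and then pauses at $b$.

If the graph is a cycle, write its two paths as
\[
t=u_0\rhd u_1\rhd\dots\rhd u_d=b,\qquad t=v_0\rhd v_1\rhd\dots\rhd v_{d'}=b,\qquad d\leq d'.
\]
The edges $\{u_{k-1},u_k\}$ and $\{v_k,v_{k+1}\}$ have the same label. Applying $M^-$ and $N^-$ alternately to $v_1\leq u_0$, we get $v_{k+1}\leq u_k$ whenever both are defined. If $d'>d$, then $v_{d+1}\leq b$, so $d'=d+1$ and the cycle has odd length. Hence $d'=d$, and by symmetry also $u_{k+1}\leq v_k$ for $k<d$. For $0<k<d$, the elements $u_k$ and $v_k$ are incomparable: for instance, $u_k<v_k$ would give $v_{k+1}<u_k<v_k$, against $v_{k+1}\lhd v_k$. So $\mathcal O$ is dihedral of rank $d$, and the two walks follow the two paths.
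\end{proof}

Since both matchings move $w$, the orbit $\langle M,N\rangle(w)$ is dihedral. We can now recall \cite[Definition~4.2]{M}.

\begin{defi}
The matchings $M,N\in SPM_w$ are \emph{strictly coherent} when $m(\mathcal O)$ divides $m(\langle M,N\rangle(w))$ for all orbits $\mathcal O$.
\end{defi}

\section{Braid relations}

In this section, we prove the braid relation on which the main theorem depends. For endomorphisms $A,B$ of a $\mathbb Z[q]$-module and $d\geq 1$, we put
\[
\Delta_d(A,B)=\underbrace{\cdots ABA}_{d\text{ factors}}-\underbrace{\cdots BAB}_{d\text{ factors}}.
\]

\begin{lem}\label{kernel}
If $A$ and $B$ both satisfy
\begin{equation}\label{quadratic}
X^2=(q-1)X+q,
\end{equation}
then the kernel of $\Delta=\Delta_d(A,B)$ is stable under $A$ and $B$.
\end{lem}

\begin{proof}
Write $\Delta=ZA-CZ$, where $Z=\cdots BAB$ has $d-1$ factors and $C\in\{A,B\}$. Then
\[
\Delta A+C\Delta=ZA^2-C^2Z=(q-1)\Delta,
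\]
so $\Delta f=0$ implies $\Delta Af=0$. Exchanging $A$ and $B$ only changes the sign of $\Delta$, so the same holds for $B$.
\end{proof}

Fix $x\in\{q,-1\}$ and a non-minimal $w\in P$. Let $V$ be the free $\mathbb Z[q]$-module with basis $\{e_u:u\leq w\}$. To each $L\in SPM_w$ we attach the endomorphism $T_L$ of $V$ given by
\[
T_Le_u=\begin{cases}
e_{L(u)}, & \text{if $L(u)\lhd u$,}\\
(q-1)e_u+q\,e_{L(u)}, & \text{if $L(u)\rhd u$,}\\
(q-1-x)e_u, & \text{if $L(u)=u$.}
\end{cases}
\]
It satisfies \eqref{quadratic}. Indeed, if $L(u)=u$, then $q-1-x\in\{-1,q\}$ is a root of \eqref{quadratic}. If $L(u)\lhd u$, then $T_L^2e_u=T_Le_{L(u)}=(q-1)T_Le_u+qe_u$, and applying $T_L$ to this equality gives the relation on $e_{L(u)}$.

\begin{thm}\label{braid}
Let $M,N\in SPM_w$ be strictly coherent, and let $m=m(\langle M,N\rangle(w))$. Then $\Delta_m(T_M,T_N)=0$.
\end{thm}

\begin{proof}
Let $\mathcal O$ be an orbit, with maximum $t$ and minimum $b$, and let $d=m(\mathcal O)$. We work on the span of $\{e_u:u\in\mathcal O\}$, which is stable under $T_M$ and $T_N$.

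By Lemma~\ref{orbits}(iii), the two alternating products of $d$ factors send $e_t$ to the same vector, which is $e_b$ or $(q-1-x)e_b$. Thus $\Delta_d(T_M,T_N)$ kills $e_t$. Every other $u\in\mathcal O$ has $L(u)\rhd u$ for some $L\in\{M,N\}$, and then $e_u=T_Le_{L(u)}$. By Lemma~\ref{kernel} and downward induction, $\Delta_d(T_M,T_N)$ kills $e_u$ for all $u\in\mathcal O$.

So the two alternating products of $d$ factors are one operator $U$ on this span. Since $d$ divides $m$, both alternating products of $m$ factors are equal to $U^{m/d}$ there.
\end{proof}

\section{Kazhdan--Lusztig $R^x$-polynomials of pircon systems}

In this section, we recall the remaining definitions from \cite[Section~5]{M} and deduce the main theorem. A \emph{refinement} $\mathcal M$ of $P$ is a choice of $M_w\in SPM_w$ for each non-minimal $w$.

\begin{defi}
The \emph{Kazhdan--Lusztig $R^x$-polynomials} of $(P,\mathcal M)$ are determined recursively by $R^x_{w,w}=1$, by $R^x_{u,w}=0$ for $u\not\leq w$, and, for $u<w$, by
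\begin{equation}\label{recursion}
R^x_{u,w}=\begin{cases}
R^x_{L(u),L(w)}, & \text{if $L(u)\lhd u$,}\\
(q-1)R^x_{u,L(w)}+qR^x_{L(u),L(w)}, & \text{if $L(u)\rhd u$,}\\
(q-1-x)R^x_{u,L(w)}, & \text{if $L(u)=u$,}
\end{cases}
\end{equation}
with $L=M_w$. An arbitrary $L\in SPM_w$ is \emph{calculating} when \eqref{recursion} holds for all $u\leq w$. It is \emph{strongly calculating} when its restriction to $P_{\leq z}$ is calculating for each $z\leq w$ with $L(z)\lhd z$.
\end{defi}

\begin{thm}[{\cite[Theorem~5.5]{M}}]\label{main}
Fix a refinement of $P$, and let $M,N\in SPM_w$ be strictly coherent. Assume that
\begin{enumerate}
\item $M$ restricts to a calculating matching of each $z<w$ with $M(z)\lhd z$,
\item $N$ is strongly calculating.
\end{enumerate}
Then $M$ is strongly calculating as well.
\end{thm}

\begin{proof}
For $z\leq w$, let $R_z:V\to\mathbb Z[q]$ be the linear map $e_u\mapsto R^x_{u,z}$. If $L\in\{M,N\}$ and $L(z)\lhd z$, then the restriction of $L$ to $P_{\leq z}$ is calculating if and only if
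\begin{equation}\label{forms}
R_z=R_{L(z)}T_L.
\end{equation}
Indeed, on $e_u$ with $u\leq z$, this is \eqref{recursion}. If $u\not\leq z$, then $L(u)\not\leq z$ by Lemma~\ref{lifting}, and both sides vanish on $e_u$.

By hypothesis, \eqref{forms} holds for all such pairs $(L,z)$, except possibly $(M,w)$. Let $m$ be the rank and $b$ the minimum of the dihedral orbit of $w$. Following the two walks from $w$ down to $b$, we obtain
\begin{align*}
R_{M(w)}T_M&=R_b\,\underbrace{\cdots T_MT_NT_M}_{m\text{ factors}},
&
R_w&=R_b\,\underbrace{\cdots T_NT_MT_N}_{m\text{ factors}}.
\end{align*}
The right-hand sides agree by Theorem~\ref{braid}, so \eqref{forms} holds for $(M,w)$ too.
\end{proof}

Let $S\subseteq\bigcup_v SPM_v$. For a non-minimal $w$, we denote by $S_w$ the set of restrictions to $P_{\leq w}$ of those $M\in S$ that are defined at $w$ and satisfy $M(w)\lhd w$.

\begin{defi}
The pair $(P,S)$ is a \emph{pircon system} when each $S_w$ is nonempty, and any two of its members are joined by a sequence in $S_w$ whose consecutive terms are strictly coherent.
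\end{defi}

Since $S\cap SPM_w\subseteq S_w$, this includes all pircon systems in the sense of \cite[Definition~5.6]{M}.

\begin{cor}[{\cite[Corollary~5.7]{M}}]\label{systems}
Let $(P,S)$ be a pircon system and $x\in\{q,-1\}$. The $R^x$-polynomials are the same for all refinements with $M_w\in S_w$ for each non-minimal $w$, and in particular for all refinements contained in $S$. Every member of $S$ is strongly calculating for these polynomials.
\end{cor}

\begin{proof}
Fix one such refinement. We show by induction on $|P_{\leq w}|$ that all members of $S_w$ are strongly calculating. If $M\in S_w$, $z<w$, and $M(z)\lhd z$, then the restriction of $M$ to $P_{\leq z}$ lies in $S_z$. So every $M\in S_w$ satisfies condition (1) of Theorem~\ref{main}. In particular, $M_w$, which is calculating by definition, is strongly calculating. Theorem~\ref{main} carries this property along the sequences that join $M_w$ to the other members of $S_w$.

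The polynomials of the fixed refinement therefore satisfy the recursion that determines those of any other such refinement.
\end{proof}

Taking $S=\bigcup_v SPM_v$, we recover the fact that a dircon in the sense of \cite{M} has a single family of $R^x$-polynomials for each $x$.

\section{Applications}

In this section, which is not needed for the proofs above, we record a test for strict coherence. It shows that the hypothesis of Theorem~\ref{braid} is also necessary.

\begin{pro}\label{test}
Let $M,N\in SPM_w$ and $m=m(\langle M,N\rangle(w))$. The following are equivalent:
\begin{enumerate}
\item $M$ and $N$ are strictly coherent,
\item $(MN)^m$ is the identity,
\item $\Delta_m(T_M,T_N)=0$.
\end{enumerate}
They hold whenever $M(w)\neq N(w)$ and $(MN)^p$ is the identity for some prime $p$.
\end{pro}

\begin{proof}
Consider the graph of an orbit $\mathcal O$, and let $d=m(\mathcal O)$. The permutation $MN$ consists of two $d$-cycles if the graph is a cycle, and of one $d$-cycle if it is a path. Hence (1) and (2) are equivalent. Theorem~\ref{braid} says that (1) implies (3). At $q=1$ we have $T_Le_u=\pm e_{L(u)}$, so (3) implies (2).

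Under the last hypothesis, every $m(\mathcal O)$ divides $p$, and $m>1$. So $m=p$.
\end{proof}

For example, the conjugation matchings of the twisted identities in $S_{2n}$ \cite[Theorem~4.3]{AH} are given by the simple reflections in an action of $S_{2n}$. Likewise, the matchings that left multiplication induces on a parabolic quotient of a simply laced Coxeter group $W$ come from the action of $W$ on cosets. In both cases, two distinct such matchings of $w$ satisfy $(MN)^p=\mathrm{id}$ with $p\in\{2,3\}$. They are thus strictly coherent as soon as they differ at $w$, a fact that is obtained in \cite[Section~6]{M} by listing the possible orbits.

\end{document}
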